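\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}[section]
\newtheorem{assumption}{Assumption}[section]
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pn}{\mathbb{P}}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\si}{\perp\!\!\!\perp}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}

\begin{document}
\title{\bf How Much Smoothness Does a Separability Test Need?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Additive separability of unobservables can be tested by checking whether nonparametric IV residuals are independent of the instrument. Babii and Florens obtained a $\sqrt n$ Gaussian approximation to the underlying empirical process when the structural function is estimated faster than $n^{-1/4}$. We find the exact range of smoothness in which such an approximation is possible. Consider $p$ regressors, as many instruments, and a degree of ill-posedness $a>p/2$. Let $b$ be the smoothness of the structural function and $\kappa$ that of the endogeneity bias. When the error has a sufficiently regular distribution, a uniform $\sqrt n$ Gaussian approximation is attainable if and only if $b>p/4$ and $\max\{b,\kappa\}>a+p/4$. A jackknifed residual process attains it throughout this range, with the influence function of Babii and Florens, and half-sampling gives valid critical values. With many instruments a third condition appears, which is also sharp up to its boundary.
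\end{abstract}

\section{Introduction}
Applied work with endogenous regressors usually lets the unobservable enter the outcome equation additively. This restriction makes the effect of a regressor the same for everybody, and it can be tested. If it holds and the instrument $W\in\R^q$ is independent of the unobservable, then the error $U=Y-\varphi(Z)$ of the nonparametric IV regression of $Y$ on $Z\in\R^p$ is independent of $W$. Babii and Florens (2017), henceforth BF, built a test on this observation. Their main result, Theorem 3.1, is a uniform first-order expansion of the independence empirical process computed from estimated residuals.

That expansion needs a very smooth structural function. If $a$ is the degree of ill-posedness and $b$ is the Sobolev smoothness of $\varphi$, the conditions of BF imply $b>a+q$. Their proof uses $\|\hat\varphi-\varphi\|=o_P(n^{-1/4})$, and Beyhum et al.\ (2022) give this requirement as one reason to test a single moment instead of independence. Better tuning cannot remove the restriction. In the standard model the minimax rate for $\varphi$ is $n^{-b/(2a+2b+p)}$ (Chen and Reiss, 2011), which beats $n^{-1/4}$ only when $b>a+p/2$.

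In this paper, we determine how much smoothness is needed. The answer involves a second index, the smoothness $\kappa\ge0$ of the endogeneity bias $\E[U|Z]$. We construct a residual process that has the Gaussian limit of BF whenever
\begin{equation}\label{eq:range}
b>p/4,\qquad b\vee\kappa>a+p/4,\qquad b\vee\kappa>q/2.
\end{equation}
The last condition is redundant if $q\le 2a+p/2$, and in particular if $q=p$. If either of the first two fails, even with equality, no procedure has a uniform $\sqrt n$ Gaussian approximation. The third is necessary up to its boundary. With no restriction on the bias, and $q=p$, the requirement $b>a+p$ thus becomes $b>a+p/4$. For bounded errors, the assumptions of BF already give $\kappa>a+q/2$. In that case $b>p/4$ is enough, whatever the value of $a$. We also lower the smoothness required of the derivative of the functional from more than $2a\vee(a+q/2)$ to anything above $a$. The price is that the error density needs more derivatives, and the error more moments, as the boundary is approached.

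The closest results concern the quadratic functional $\int\varphi^2$. Chen and Christensen (2018) gave a lower bound, and Breunig and Chen (2022) a matching estimator, with an elbow at $b=a+p/4$. This extends the phenomenon found by Bickel and Ritov (1988). The threshold $p/4$ is known from variance estimation; see Wang et al.\ (2008) and Shen et al.\ (2020), whose ideas we use in one of our lower bounds. Our functional differs in that it is indexed by $(u,w)$, is estimated through indicator functions, and has unknown derivatives of every order. Residual processes without endogeneity were studied by Akritas and Van Keilegom (2001). We are not aware of an earlier Donsker theorem for IV residuals below the $n^{-1/4}$ rate, or of earlier results showing that $\kappa$ moves the threshold.

The construction borrows three devices. Linear aggregation of plug-in estimators and Taylor expansions in independent estimators are discussed by Jiao and Han (2020) and Koltchinskii and Li (2023). Separate subsamples for separate estimation steps appear in Newey and Robins (2018). Different resolutions for terms of different order appear in Robins et al.\ (2008). We combine them with a first stage that learns the fine structure of $\varphi$ by least squares and uses the instrument only to remove the smooth bias.

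Section~\ref{sec:sep} recalls the testing problem. Section~\ref{sec:test} defines the process and states the expansion, its converse, and the result on critical values. Section~\ref{sec:concl} concludes. The proofs are in the Appendix.

\section{Separability of unobservables}\label{sec:sep}
\subsection{A motivating example}
\begin{example}[Kinked schedules]
Let $Y=\varphi(Z)+U$ with $p=q=1$, where $\varphi$ has a kink, as a tax or benefit schedule does. Then $b<3/2$, which violates $b>a+q$ for every $a>1/2$. The bias $\E[U|Z]$ is determined by the joint law of $(U,Z)$ and need not have a kink. Condition \eqref{eq:range} holds as soon as this bias has smoothness above $a+1/4$.
\end{example}

\subsection{The testable implication}
Let $(Y,Z,W)\in\R\times[0,1]^p\times[0,1]^q$ with $q\ge p$, and let $(T\phi)(w)=\int\phi(z)f_{ZW}(z,w)\dx z$. The IV regression $\varphi$ is defined by $\E[U|W]=0$ with $U=Y-\varphi(Z)$. Suppose that $T$ is injective and that $Y=\Phi(Z,\varepsilon)$ with $\varepsilon\si W$. Proposition 2.1 of BF shows that additivity of $\Phi$ implies $H_0:U\si W$. Equivalently, the function
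\[
D(u,w)=F_{UW}(u,w)-F_U(u)F_W(w)=\E[\one_{\{U\le u\}}\iota_w(W)],\qquad \iota_w(W)=\one_{\{W\le w\}}-F_W(w),
\]
vanishes. As in the main theorem of BF, we study $D$ without imposing $H_0$ or the representation through $\Phi$. The derivative of $D(u,w)$ with respect to $\varphi$ is
\[
\rho_{u,w}(z)=f_Z(z)\,\E\big[f_{U|ZW}(u|z,W)\,\iota_w(W)\,\big|\,Z=z\big],
\]
which is the function $\rho(u,z,w)$ of BF.

\section{Independence test}\label{sec:test}
We observe an i.i.d.\ sample of size $n$. We write $\|.\|$ for the $L_2$ norm on the cube, $\|.\|_t$ for the norm of the Sobolev space $H^t$, and $\|.\|_{-t}$ for its dual norm. Throughout, $s=b\vee\kappa$.

\subsection{Regularization and jackknife}
For $N$ a power of two, let $V_N$ and $V_N'$ be the wavelet spaces of resolution $1/N$ on $[0,1]^p$ and $[0,1]^q$. We use the tensor-product wavelets of Cohen, Daubechies, and Vial (1993), of sufficiently high regularity. Fix an integer $m\ge1$ and resolutions $K,L,M$.

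Split the sample into $k_0=2+2(m+1)^2$ equal folds. These are a pilot fold $I_0$, an evaluation fold, and $m+1$ blocks of $2(m+1)$ folds each. We discard a bounded number of observations so that $2k_0$ divides $n$, and write $\Pn_I$ for the average over a fold $I$.

A \emph{run} is specified by a space $V$, an instrument $\tilde W$, and a space $V'$ of functions of $\tilde W$ with orthonormal basis $(e_k')$. For a random variable $X$, put $\mathbb M_I[X]=\sum_k\Pn_I[Xe_k'(\tilde W)]e_k'\in V'$. Let $\hat A$ be the Moore--Penrose inverse of the map $\hat S:V\to V'$, $\hat S\phi=\mathbb M_{I_0}[\phi(Z)]$. From a starting value $\phi_0$, the run uses $m+1$ fresh folds to compute
\begin{equation}\label{eq:run}
\phi_j=\phi_{j-1}+\hat A\,\mathbb M_{I_j}[Y-\phi_{j-1}(Z)],\qquad j=1,\dots,m+1,
\end{equation}
and returns $\phi_{m+1}$. Each block performs two runs.
\begin{enumerate}
\item The \emph{regression run} starts from zero and has $\tilde W=Z$. Here $V=V'$ consists of the piecewise polynomials of a fixed degree, at least $a\vee b$, on the cubes of side $1/M$. If $\kappa\le b$, this run is skipped and returns zero.
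\item The \emph{IV run} starts from the output of the first run. It has $\tilde W=W$, $V=V_N$, and $V'=V'_{N'}$, where $N'\sim N\log n$.
\end{enumerate}
The first $m$ blocks use $N=K$ and give $\hat\phi_1,\dots,\hat\phi_m$. The last uses $N=L$ and gives $\tilde\phi$.

For a function $\phi$, let $\hat D_\phi=\hat F_{\hat UW}-\hat F_{\hat U}\hat F_W$ be computed on the evaluation fold from the residuals $\hat U_i=Y_i-\phi(Z_i)$. For nonempty $\cJ\subset\{1,\dots,m\}$, let $\bar\phi_\cJ$ be the mean of $\hat\phi_j$ over $j\in\cJ$. Define weights $c_1,\dots,c_m$ and $d_0,\dots,d_m$ by
\[
\sum_{k=1}^mc_kG(1/k)=G(0)\quad(\deg G<m),\qquad \sum_{l=0}^md_lG(l)=G(0)+G'(0)\quad(\deg G\le m),
\]
for polynomials $G$. Our estimator $\hat D$ is the average, over the $k_0$ cyclic relabelings of the folds, of
\begin{equation}\label{eq:jack}
\sum_{\cJ}\sum_{l=0}^m\lambda_{\cJ,l}\,\hat D_{(1-l)\bar\phi_\cJ+l\tilde\phi},\qquad \lambda_{\cJ,l}=c_{|\cJ|}\,d_l\Big/\binom{m}{|\cJ|}.
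\end{equation}
The independence process is $\mathbb G_n=\sqrt n\hat D$. For $m=1$, \eqref{eq:jack} reduces to $\hat D_{\tilde\phi}$, so $\mathbb G_n$ is a cross-fitted version of the process of BF.

\subsection{Distribution of the process}
Fix $a>p/2$, $b>0$, $\kappa\ge0$, a small $\eta\in(0,1/4)$, and a constant $\bar C$. Let $\cP$ be the class of distributions that satisfy the next three assumptions.

\begin{assumption}\label{as:op}
(i) $(Z,W)$ has a density, $1/\bar C\le f_Z\le\bar C$, and $f_W\le\bar C$; (ii) $\|\phi\|_{-a}/\bar C\le\|T\phi\|\le\bar C\|\phi\|_{-a}$ and $\|T\phi\|_a\le\bar C\|\phi\|$ for all $\phi\in L_2$.
\end{assumption}
Part (ii) keeps two instances of the smoothing condition of BF. Under it, $a>p/2$ is equivalent to their assumption $f_{ZW}\in L_2$. We work on a cube because these two conditions are incompatible on $\R^p$, where the arXiv version of BF states them. Indeed, a compact operator maps distant translates of a function to a null sequence, while their $H^{-a}$ norms stay constant. Section~\ref{app:lower} gives a design that satisfies Assumption~\ref{as:op}.

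\begin{assumption}\label{as:smooth}
$\|\varphi\|_b$, the $\eta$-H\"older norm of $\varphi$, and $\|\E[U|Z=.]\|_\kappa$ are at most $\bar C$.
\end{assumption}
The choice $\kappa=0$ leaves the smoothness of the bias unrestricted.

\begin{assumption}\label{as:err}
(i) $\E[|U|^{2m+2}|Z,W]\le\bar C$, and $|\partial_u^kf_{U|ZW}|\le\bar C$ for $0\le k\le m$; (ii) $\sup_{u,w}\|\rho_{u,w}\|_{a+\eta}\le\bar C$ and, if $m\ge2$, $\sup_{u,w}\|\partial_u\rho_{u,w}\|_a\le\bar C$.
\end{assumption}
Part (i) asks more of the error than BF do. The condition on $\rho_{u,w}$ is weaker than theirs and nearly minimal. The range of $T^*$ is $H^a$, so the influence function below exists only if $\rho_{u,w}\in H^a$; see also Severini and Tripathi (2012).

\begin{assumption}\label{as:tune}
$K\sim n^{2/(4s+4a+p)}$, $L\sim n^{\gamma_1}$, $M\sim n^{\gamma_2}$, and $m>\theta/(1-\theta)$, where
\[
\frac1{2(s+a)}<\gamma_1<\frac1{4a\vee(2a+q)},\qquad \frac1{4b}\vee\frac1{2(a+b)}<\gamma_2<\frac1p,\qquad \theta=(2a+q)\gamma_1\vee p\gamma_2.
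\]
If $\kappa\le b$, everything involving $M$ and $\gamma_2$ is dropped.
\end{assumption}
Such a choice exists exactly when $b>p/4$ and $s>a\vee q/2$. In particular, it exists under \eqref{eq:range}. The conditions $n\alpha_n^2\to0$, $nh_n^{2b}\to0$, and $\sqrt nh_n^q\alpha_n^{2a/(a+b)}\to\infty$ of BF force $b>a+q$. In that range we may take $\kappa=0$ and $m=1$, so that four moments and one derivative suffice. If $q=p$ and $\kappa=0$, then $m=4$ suffices for all $b>a+p/4$.

Let $\nu_{u,w}$ be the solution of $T^*\nu=\rho_{u,w}$ with the smallest norm. It equals $T(T^*T)^{-1}\rho_{u,w}$ whenever the latter is defined. Put
\[
h_{u,w}(U,W)=\big(\one_{\{U\le u\}}-F_U(u)\big)\iota_w(W)+U\nu_{u,w}(W),
\]
so that $\E h_{u,w}=D(u,w)$. This is the influence function derived by BF.\footnote{The statement of their Theorem 3.1 has the constant $F_{UW}$ where their proof has $F_UF_W$. The two agree under $H_0$, and we obtain the latter.} Define $h^{(n)}_{u,w}$ in the same way from the smallest $\nu\in V'_{L'}$ that satisfies $\langle\nu,T\phi\rangle=\langle\rho_{u,w},\phi\rangle$ for all $\phi\in V_L$. Finally, let
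\[
r_n=n^{-4s/(4s+4a+p)}.
\]

\begin{theorem}\label{thm:main}
Suppose that Assumption~\ref{as:tune} holds. There are $\epsilon,C>0$ such that, with probability tending to one uniformly over $\cP$,
\[
\sup_{u,w}\Big|\mathbb G_n(u,w)-\frac1{\sqrt n}\sum_{i=1}^nh^{(n)}_{u,w}(U_i,W_i)\Big|\le n^{-\epsilon}+\sqrt n\,r_n\log^Cn .
\]
Moreover, $\E\sup_{u,w}|n^{-1/2}\sum_i\{h^{(n)}_{u,w}(U_i,W_i)-D(u,w)\}|$ is bounded uniformly over $\cP$ and large $n$.
\end{theorem}
The remainder vanishes when $s>a+p/4$. We call an estimator $\check D$ \emph{uniformly normal on $\cP$} if for each $(u,w)$ there are bounded numbers $\sigma_{n,P}$ such that the bounded Lipschitz distance between the law of $\sqrt n(\check D-D)(u,w)$ and $N(0,\sigma_{n,P}^2)$ tends to zero uniformly over $P\in\cP$.

\begin{theorem}\label{thm:donsker}
Suppose that \eqref{eq:range} and Assumption~\ref{as:tune} hold. Then $\hat D$ is uniformly normal on $\cP$. For every $P\in\cP$,
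\[
\sqrt n(\hat D-D)\leadsto\mathbb H\qquad\text{in}\quad \ell^\infty(\R\times[0,1]^q),
\]
where $\mathbb H$ is a tight centered Gaussian process with covariance $\mathrm{Cov}(h_{u,w},h_{u',w'})$. Also,
\begin{equation}\label{eq:bf}
\mathbb G_n(u,w)=\frac1{\sqrt n}\sum_{i=1}^nh_{u,w}(U_i,W_i)+o_P(1)
\end{equation}
for every $(u,w)$. This holds uniformly in $(u,w)$ if and only if the class $\{h_{u,w}\}$ is Donsker.
\end{theorem}
BF use their stronger smoothness condition on $\rho$ to make this class Donsker. Our weak convergence statement does not require that property.

\subsection{The range cannot be enlarged}
\begin{theorem}\label{thm:lower}
Let $m\ge1$ be arbitrary and let $\bar C$ be large enough.
\begin{enumerate}
\item[(i)] If $b\le p/4$ or $s\le a+p/4$, then no estimator is uniformly normal on $\cP$.
\item[(ii)] For every $\tau_0>0$ there is $c>0$ such that, for large $n$, every test of $H_0$ against $\|D\|_\infty\ge cn^{-\varrho}$ within $\cP$ has worst-case error probabilities that sum to at least $1-\tau_0$. This holds with
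\begin{enumerate}
\item[(a)] $\varrho=4\bar s/(4\bar s+4a+p)$ and $\bar s=s\vee(a+\eta)$, if $s\le a+p/4$;
\item[(b)] $\varrho=4b/(4b+p)$, if $\eta<b\le p/4$;
\item[(c)] some $\varrho<1/2$, if $s\vee(a+p/4)<q/2$ and $\eta$ is small enough.
\end{enumerate}
Whenever $\varrho<1/2$, no estimator is uniformly normal on $\cP$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:iff}
Let $q\le2a+p/2$ and let $\bar C$ be large enough. A uniformly normal estimator on $\cP$ exists for some $m$ if and only if $b>p/4$ and $b\vee\kappa>a+p/4$.
\end{corollary}
Theorems~\ref{thm:main} and~\ref{thm:lower} also match below the threshold. Let $b>p/4$, $s>q/2$, and $a+\eta\le s\le a+p/4$, with $m$ as in Assumption~\ref{as:tune}. Then $r_n$ is, up to logarithms, both the minimax rate for estimating $D$ in the uniform norm and the smallest detectable distance from $H_0$.

\subsection{Critical values}
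The law of $\mathbb H$ depends on $P$, so we use half-sampling, in the spirit of Wu (1990). Choose one observation from each pair $\{2i-1,2i\}$ by a fair coin. Compute $\hat D^*$ from the chosen half with the same tuning parameters. Let $\hat c_\alpha$ be the $1-\alpha$ quantile of $\sqrt n\|\hat D^*-\hat D\|_\infty$ given the data, where $\alpha\in(0,1)$.

\begin{corollary}\label{cor:crit}
Suppose that \eqref{eq:range} and Assumption~\ref{as:tune} hold. The test that rejects when $\|\mathbb G_n\|_\infty>\hat c_\alpha$ has asymptotic level exactly $\alpha$ at every $P\in\cP$ satisfying $H_0$. For any $t_n\to\infty$, its power tends to one uniformly over $\{P\in\cP:\|D\|_\infty\ge t_n/\sqrt n\}$.
\end{corollary}

\section{Conclusions}\label{sec:concl}
Testing separability at the parametric rate does not require an $n^{-1/4}$ first stage. With as many instruments as regressors, it requires smoothness $p/4$ of the structural function, and smoothness $a+p/4$ of either that function or the endogeneity bias.

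Some questions remain open. We have not settled the boundary case $s=q/2>a+p/4$, and we do not claim that the order $m$ is the smallest possible. Designs with $a\le p/2$ and severely ill-posed designs are outside our class. The tuning uses $a$ and lower bounds on $b$ and $\kappa$. The number of folds was chosen to simplify the proofs, and we have not studied finite-sample performance.

\appendix
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{A.\arabic{section}}
\renewcommand{\theequation}{A.\arabic{equation}}
\bigskip
\begin{center}{\Large\bf APPENDIX: PROOFS}\end{center}

\paragraph{Notation.} Constants in $\lesssim$ and $\sim$ do not depend on $n$ or on $P\in\cP$. We write $X_n\prec Y_n$ if, for some $C$, $|X_n|\le Y_n\log^Cn$ with probability tending to one uniformly over $\cP$. The symbol $\epsilon_n$ stands for $n^{-\epsilon}$, with an $\epsilon>0$ that may change from line to line. Put $\delta=n^{(\theta-1)/2}$ and $\bar r_n=r_n+n^{-1/2}\epsilon_n$. Assumption~\ref{as:tune} gives $K\lesssim L$ and
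\begin{equation}\label{eq:rates}
\begin{gathered}
L^{-a-s}+M^{-a-b}+M^{-2b}+\delta^{m+1}\lesssim n^{-1/2}\epsilon_n,\qquad L^{p/2}\le L^a\lesssim n^{1/4}\epsilon_n,\\
L^{a+q/2}+M^{p/2}\lesssim\sqrt n\,\delta,\qquad K^{-2s}\sim K^{2a+p/2}/n\sim r_n .
\end{gathered}
\end{equation}

We identify Sobolev norms with the equivalent weighted norms of wavelet coefficients. If $\Pi_N$ is the projection on $V_N$ and $t\le t'$, then $\|\Pi_N\phi\|_{t'}\lesssim N^{t'-t}\|\phi\|_t$ and $\|(I-\Pi_N)\phi\|_t\lesssim N^{t-t'}\|\phi\|_{t'}$. Also $\|(I-\Pi_N)\phi\|_\infty\lesssim N^{p/2-t}\|\phi\|_t$ for $t>p/2$. Each space $V$ of resolution $N$ used in a run has a localized orthonormal basis $(e_k)$, for which
\begin{equation}\label{eq:sup}
\|g\|_\infty\lesssim N^{p/2}\max_k|\langle g,e_k\rangle|,\qquad g\in V.
\end{equation}
The space $H^t\cap L_\infty$ is an algebra for $t>0$. For $t>p/2$, $H^t$ embeds in a H\"older space, and composition with a smooth function preserves its bounded sets (Runst and Sickel, 1996, Chapters 4 and 5).

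\section{The first stage}
We treat the two runs together. For an IV run, let $\alpha=a$, $S=T$, $\psi=\varphi$, and $d=\dim V'\prec N^q$. For a regression run, let $N=M$, $\alpha=0$, $S\phi=f_Z\phi$, $\psi=\E[Y|Z=.]$, and $d=\dim V'\sim M^p$. In both cases $\tilde U=Y-\psi(Z)$ satisfies $\E[\tilde U|\tilde W]=0$ and has bounded conditional moments of order $2m+2$. Moreover, $\|v\|_\infty\lesssim\sqrt d\|v\|$ on $V'$, and $N^\alpha\sqrt d\prec\sqrt n\,\delta$. Let $\Pi$ and $\Pi'$ be the projections on $V$ and $V'$. Let $S_V$ be the restriction of $\Pi'S$ to $V$, and let $A$ be its Moore--Penrose inverse.

\begin{lemma}\label{lem:max}
For a fold $I$, a set $\mathcal V\subset V'$ of cardinality $J\ge2$, and a bounded function $\Delta$,
\begin{align*}
\E\max_{v\in\mathcal V}|\Pn_I[\tilde Uv(\tilde W)]|&\lesssim n^{-1/2}\log J\max_{\mathcal V}\|v\|,\\
\E\max_{v\in\mathcal V}|(\Pn_I-P)[\Delta(Z)v(\tilde W)]|&\lesssim n^{-1/2}\log J\,\|\Delta\|_\infty\max_{\mathcal V}\|v\|.
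\end{align*}
\end{lemma}
\begin{proof}
For independent vectors $X_i\in\R^J$, Lemma 8 of Chernozhukov, Chetverikov, and Kato (2015) bounds $\E\max_j|\sum_i(X_{ij}-\E X_{ij})|$ by a constant times
\[
\Big(\log J\,\max_j\sum_i\E X_{ij}^2\Big)^{1/2}+\log J\,\Big(\E\max_{i,j}X_{ij}^2\Big)^{1/2}.
\]
Here $(\E\max_i\tilde U_i^2)^{1/2}\lesssim n^{1/(2m+2)}$, and $n^{1/(2m+2)}\sqrt d\lesssim\sqrt n$ by \eqref{eq:rates}.
\end{proof}

\begin{lemma}\label{lem:pilot}
With probability tending to one uniformly over $\cP$, the following hold.
\begin{enumerate}
\item[(i)] $\|Av\|_{-\alpha}+\|\hat Av\|_{-\alpha}\lesssim\|v\|$ and $\|(\hat A-A)v\|_{-\alpha}\prec\delta\|v\|$.
\item[(ii)] $B=I-\hat AS_V$ has operator norm $\prec\delta$ on $V$, both in $\|.\|$ and in $\|.\|_{-\alpha}$.
\item[(iii)] $Q=(I-B)^{-1}\hat A\Pi'S$ is a projection onto $V$. It is bounded in $\|.\|$ and in $\|.\|_{-\alpha}$, and $\hat A\Pi'S(I-Q)=0$.
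\end{enumerate}
\end{lemma}
\begin{proof}
We have $\|S_V\phi\|\sim\|\phi\|_{-\alpha}$ on $V$. For a regression run this follows from the bounds on $f_Z$. For an IV run it follows from Assumption~\ref{as:op} and
\begin{equation}\label{eq:leak}
\|(I-\Pi')T\phi\|\lesssim N'^{-a}\|\phi\|\lesssim(\log n)^{-a}\|\phi\|_{-a},\qquad\phi\in V.
\end{equation}
The operator $\hat S$ is an average of i.i.d.\ rank-one operators with mean $S_V$, norm $\lesssim\sqrt{dN^p}$, and both matrix variances $\lesssim d$. The matrix Bernstein inequality (Tropp, 2012, Theorem 1.6) gives $\|\hat S-S_V\|_{\rm op}\prec\sqrt{d/n}\prec N^{-\alpha}\delta$.

Equip $V$ with $\|.\|_{-\alpha}$. Then the singular values of $S_V$ are bounded above and away from zero, and $\hat S$ is within $\prec\delta$ of $S_V$. The Moore--Penrose inverse of an injective map does not depend on the inner product of its domain, and it is Lipschitz on such maps. This gives (i). Since $B=\hat A(\hat S-S_V)$, we get $\|B\phi\|_{-\alpha}\prec N^{-\alpha}\delta\|\phi\|$, which gives (ii). The algebraic claims in (iii) follow from $I-B=\hat AS_V$, and boundedness in $\|.\|_{-\alpha}$ follows from (i) and (ii). Finally, $\|Qx\|\lesssim\|\Pi x\|+N^\alpha\|(I-\Pi)x\|_{-\alpha}\lesssim\|x\|$.
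\end{proof}

A \emph{test family} for a group of folds is a set $\cL\subset L_2$ of at most $n^C$ functions that depends only on data outside these folds.

\begin{lemma}\label{lem:run}
Let $\phi_\infty=\phi_0+Q(\psi-\phi_0)$, and suppose that $\|\phi_0\|\prec1$ and $\|\phi_\infty-\psi\|_\infty\prec\epsilon_n$. Then $\Delta_j=\phi_j-\phi_\infty$ belongs to $V$. For any test family for the folds of the run, with $\|\cL\|=\max_{\cL}\|\Pi\ell\|_\alpha$,
\begin{gather*}
\max_\cL|\langle\ell,\Delta_{m+1}\rangle|\prec n^{-1/2}\|\cL\|,\\
\max_\cL\big|\langle\ell,\Delta_{m+1}\rangle-\Pn_{I_{m+1}}[\tilde U(A^*\Pi\ell)(\tilde W)]\big|\prec n^{-1/2}\epsilon_n\|\cL\|.
\end{gather*}
\end{lemma}
\begin{proof}
Clearly $\Delta_0\in V$ and $\|\Delta_0\|\prec1$. Given the past, the increment in \eqref{eq:run} has mean $\hat A\Pi'S(\psi-\phi_{j-1})$. By Lemma~\ref{lem:pilot}(iii), this equals $-\hat AS_V\Delta_{j-1}$. Therefore
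\[
\Delta_j=B^j\Delta_0+\sum_{i=1}^jB^{j-i}\zeta_i,\qquad \zeta_i=\hat A\big\{\mathbb M_{I_i}[\tilde U+(\psi-\phi_{i-1})(Z)]-\Pi'S(\psi-\phi_{i-1})\big\}.
\]
Apply Lemma~\ref{lem:max} to the fold $I_i$, conditionally on $\cL$, the pilot, and $\phi_{i-1}$, with $v=\hat A^*(B^*)^k\Pi\ell$. This gives
\begin{equation}\label{eq:innov}
\max_\cL|\langle\ell,B^k\zeta_i\rangle|\prec n^{-1/2}\delta^k(1+\|\Delta_{i-1}\|_\infty)\|\cL\|.
\end{equation}
Taking $\cL=(e_k)$ and using \eqref{eq:sup}, we obtain $\|B^k\zeta_i\|_\infty\prec\delta^{k+1}(1+\|\Delta_{i-1}\|_\infty)$. Also $\|B^j\Delta_0\|_\infty\prec N^{p/2}\delta^j\lesssim\sqrt n\,\delta^{j+1}$. By induction, $\|\Delta_j\|_\infty\prec\delta+\sqrt n\,\delta^{j+1}$. Substituting this in \eqref{eq:innov},
\[
\max_\cL|\langle\ell,\Delta_{m+1}-\zeta_{m+1}\rangle|\prec n^{-1/2}(\delta+\sqrt n\,\delta^{m+1})\|\cL\|\lesssim n^{-1/2}\epsilon_n\|\cL\|.
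\]
We also get $\|\psi-\phi_m\|_\infty\prec\epsilon_n$. By Lemmas~\ref{lem:max} and~\ref{lem:pilot}(i), we may thus drop $\psi-\phi_m$ from $\zeta_{m+1}$ and replace $\hat A$ by $A$, at a cost $\prec n^{-1/2}\epsilon_n\|\cL\|$. This proves the second bound. The first follows from it and Lemma~\ref{lem:max}.
\end{proof}

From now on, $\nu_n[\ell]=A^*\Pi_L\ell$, with $A$ taken from the IV run at resolution $L$. Then $\|\nu_n[\ell]\|\lesssim\|\ell\|_a$, and $\nu_n[\rho_{u,w}]$ is the function that defines $h^{(n)}_{u,w}$.

\begin{theorem}\label{thm:first}
The output of a block with resolution $N\in\{K,L\}$ can be written as $\varphi_N+\xi^R+\xi^I$. Here $\varphi_N$ depends only on $N$ and the pilot, $\xi^I\in V_N$, and, for any test family for the block,
\begin{enumerate}
\item[(i)] $\|\varphi_N-\varphi\|^2\prec\bar r_n$ and $\|\varphi_N-\varphi\|_\infty\prec\epsilon_n$;
\item[(ii)] $\max_\cL|\langle\ell,\xi^R\rangle|\prec n^{-1/2}\max_\cL\|\ell\|$ and $\max_\cL|\langle\ell,\xi^I\rangle|\prec n^{-1/2}\max_\cL\|\Pi_N\ell\|_a$;
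\item[(iii)] $\|\xi^R\|_\infty\prec\delta$ and $\|\xi^I\|_\infty\prec N^{a+p/2}n^{-1/2}\lesssim\delta$;
\item[(iv)] for the last block, whose last fold we denote by $I^*$,
\[
\max_\cL\big|\langle\ell,\tilde\phi-\varphi\rangle-\Pn_{I^*}[U\nu_n[\ell](W)]\big|\prec n^{-1/2}\epsilon_n\max_\cL\|\ell\|_a.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose first that $\kappa>b$, and let $\mu=\E[Y|Z=.]$. Then $\|\mu-\varphi\|_s\lesssim1$, and $\mu$ is bounded in $H^b$ and in a H\"older space. In the regression run $Q=S_V^{-1}\Pi S$, so $\phi_\infty$ is the $L_2(P_Z)$ projection $\mu_M$ of $\mu$ on the piecewise polynomials. Hence $\|\mu_M-\mu\|\lesssim M^{-b}$. On each cube the projection reproduces constants and is bounded in the uniform norm, so $\|\mu_M-\mu\|_\infty\lesssim\epsilon_n$.

Next, $f_Z=T^*1$ is bounded in $H^a$, and so is $1/f_Z$. Given $g\in H^a$, approximate $g/f_Z$ by a piecewise polynomial within $CM^{-a}\|g\|_a$ and use orthogonality. This shows that $\|\mu_M-\mu\|_{-a}\lesssim M^{-a-b}$. By Lemma~\ref{lem:run} and \eqref{eq:sup}, the run returns $\mu_M+\xi^R$, where $\xi^R$ satisfies (ii) and (iii). If $\kappa\le b$, all these statements hold with $\mu=\mu_M=\xi^R=0$.

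In the IV run, $\phi_\infty=\varphi_N+(I-Q)\xi^R$, where $\varphi_N=\mu_M+Q(\varphi-\mu_M)$. We have
\[
\varphi_N-\varphi=(I-Q)x,\qquad x=(\mu_M-\mu)+(I-\Pi_N)(\mu-\varphi).
\]
Here $\|x\|\lesssim M^{-b}+N^{-s}$, $\|x\|_{-a}\lesssim M^{-a-b}+N^{-a-s}$, and $\|x\|_\infty\lesssim\epsilon_n$. Also $\|Qx\|_\infty\lesssim N^{p/2}\|x\|\lesssim\epsilon_n$ by \eqref{eq:rates}. This proves (i).

Since $\|Q^*\Pi_N\ell\|\lesssim\|\Pi_N\ell\|$, we have $\max_\cL|\langle\ell,Q\xi^R\rangle|\prec n^{-1/2}\max_\cL\|\Pi_N\ell\|$. Hence $\|Q\xi^R\|_\infty\prec\delta$, and Lemma~\ref{lem:run} applies to the IV run. Put $\xi^I=\Delta_{m+1}-Q\xi^R$. Then (ii) follows, and (iii) follows from \eqref{eq:sup}.

For (iv), write $\tilde\phi-\varphi=(I-Q)x+(I-Q)\xi^R+\Delta_{m+1}$. The first term has $H^{-a}$ norm $\lesssim n^{-1/2}\epsilon_n$. For the second, $\|(I-Q)y\|_{-a}\lesssim\|(I-\Pi_L)y\|_{-a}\lesssim L^{-a}\|y\|$ for all $y$. Thus $\|(I-Q)^*\ell\|\lesssim L^{-a}\|\ell\|_a$, and we use (ii). The third term is covered by Lemma~\ref{lem:run}.
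\end{proof}

\section{Jackknifed residuals}
\begin{lemma}\label{lem:jack}
Let $x_1,\dots,x_m,y$ be real numbers, and let $\mathsf s_r$ be the average of the products of $r$ of the $x_j$ with distinct indices. For every polynomial $G$ of degree at most $m$,
\[
\sum_{\cJ,l}\lambda_{\cJ,l}\,G\big((1-l)\bar x_\cJ+ly\big)=G(0)+G'(0)y+\sum_{r=2}^m\frac{G^{(r)}(0)}{r!}\big\{ry\,\mathsf s_{r-1}-(r-1)\mathsf s_r\big\}.
\]
\end{lemma}
\begin{proof}
Both $c_k$ and $d_l$ sum to one, which settles constant $G$. For $G(x)=x^r$ with $1\le r\le m$, the sum over $l$ gives $ry\bar x_\cJ^{r-1}-(r-1)\bar x_\cJ^r$. Let $(k)_i$ denote the falling factorial. Averaged over $|\cJ|=k$, the power $\bar x_\cJ^r$ gives weight $k^{-r}(k)_i/(m)_i$ to an ordered product with $i$ distinct indices. This weight is a polynomial in $1/k$ of degree below $m$, with constant term $\one_{\{i=r\}}/(m)_r$. The sum against $c_k$ therefore turns $\bar x_\cJ^r$ into $\mathsf s_r$.
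\end{proof}

\begin{lemma}\label{lem:net}
For every $\tau\in(0,1/2)$ there is a grid of at most $\tau^{-C}$ points with the following property. Each $(u,w)$ has a grid point $(u',w')$ such that, for all $0\le k<m$ and $\|\beta\|_\infty\le1$, the functions $z\mapsto\partial_u^k\rho_{u+\beta(z),w}(z)$ at the two points are within $\tau$ in $L_2$.
\end{lemma}
\begin{proof}
These functions are Lipschitz in $u$. By Jensen's inequality they are $1/2$-H\"older in $w$ as elements of $L_2$. The conditional tail probabilities of $U$ are $O(|u|^{-2m-2})$ and have $m+1$ bounded derivatives. The Landau--Kolmogorov inequality on a half-line then gives $|\partial_u^kf_{U|ZW}|\lesssim|u|^{-2}$ for $k<m$. So a regular grid of mesh $c\tau^2$ on $\{|u|\le C/\tau\}\times[0,1]^q$ suffices.
\end{proof}

Let $D_\phi(u,w)=\E[\one_{\{Y-\phi(Z)\le u\}}\iota_w(W)]$, where the expectation is over a new observation.

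\begin{theorem}\label{thm:bias}
Uniformly in $(u,w)$,
\[
\sum_{\cJ,l}\lambda_{\cJ,l}D_{(1-l)\bar\phi_\cJ+l\tilde\phi}(u,w)-D(u,w)-\Pn_{I^*}[U\nu_n[\rho_{u,w}](W)]\prec\bar r_n .
\]
\end{theorem}
\begin{proof}
Put $\beta=\varphi_K-\varphi$ and $\gamma=\varphi_L-\varphi_K$. By Theorem~\ref{thm:first}, both are $\prec\bar r_n^{1/2}$ in $L_2$ and $\prec\epsilon_n$ in the uniform norm. Write
\[
x_j=\hat\phi_j-\varphi_K=\xi_j^R+\xi_j^I,\qquad y=\tilde\phi-\varphi_K=\gamma+\tilde\xi^R+\tilde\xi^I.
\]
For any function $x$,
\[
D_{\varphi_K+x}(u,w)=\int G_z(x(z))\dx z,\qquad G_z(t)=\int_{-\infty}^{u+\beta(z)+t}\rho_{v,w}(z)\dx v.
\]
The function $G_z$ has $m+1$ bounded derivatives. Let $g_r(z)=G_z^{(r)}(0)=\partial_u^{r-1}\rho_{u+\beta(z),w}(z)$. Apply Lemma~\ref{lem:jack} at each $z$ to the Taylor polynomial of $G_z$ of degree $m$. The integrated Taylor remainder is $\prec\delta^{m+1}+\|\gamma\|^2\prec\bar r_n$.

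What remains is $D_{\varphi_K}+\langle g_1,y\rangle$ plus a fixed linear combination of integrals $\int g_r\chi_1\cdots\chi_r$ with $2\le r\le m$. In each integral, the factors $\chi_i$ are summands of the $x_j$ or of $y$, and they come from \emph{distinct} blocks. All factors are $\prec\epsilon_n$ in the uniform norm.

By Lemma~\ref{lem:net} with $\tau=n^{-2}$, it is enough to bound these integrals on a grid of polynomial size. The same applies to the linear term in the statement, which is the inner product of $\rho_{u,w}$ with $A\mathbb M_{I^*}[U]$, a function of norm $\prec1$. On the grid, the product of $g_r$ with all factors but one is a test family for the block of the omitted factor. We repeatedly use
\begin{equation}\label{eq:cross}
n^{-1/2}L^a\bar r_n^{1/2}\le L^{2a}/n+\bar r_n\lesssim\bar r_n .
\end{equation}

\emph{Orders zero and one.} We have $D_{\varphi_K}=D+\langle\rho_{u,w},\beta\rangle+O(\|\beta\|^2)$ and $\|g_1-\rho_{u,w}\|\lesssim\|\beta\|$. Theorem~\ref{thm:first}(ii) and \eqref{eq:cross} give
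\[
\langle g_1-\rho_{u,w},y\rangle\prec\|\beta\|\|\gamma\|+n^{-1/2}L^a\|\beta\|\prec\bar r_n.
\]
Thus $D_{\varphi_K}+\langle g_1,y\rangle$ equals $D+\langle\rho_{u,w},\tilde\phi-\varphi\rangle$ up to $\prec\bar r_n$. Theorem~\ref{thm:first}(iv) turns the last term into the linear term of the statement.

\emph{Orders $r\ge2$.} We apply Theorem~\ref{thm:first}(ii) to one factor, which we call the noise. There are five cases.
\begin{enumerate}
\item Some factor is of type $\xi^R$. Taking it as the noise gives $n^{-1/2}\epsilon_n$. In the other cases there is no such factor, so at least one factor is some $\xi_j^I$.
\item One factor is $\gamma$. Taking $\xi_j^I$ as the noise gives $n^{-1/2}K^a\|\gamma\|\prec\bar r_n$.
\item All factors are of the form $\xi_j^I$. The bound is $n^{-1/2}K^a\cdot K^{a+p/2}n^{-1/2}\sim r_n$.
\item One factor is $\tilde\xi^I$ and $r\ge3$. Taking it as the noise gives $n^{-1/2}L^aK^{2a+p}/n\lesssim r_n$, because $L^aK^{p/2}\lesssim\sqrt n$.
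\item The factors are $\tilde\xi^I$ and $\xi_j^I$. Here $m\ge2$, so $|g_2-\partial_u\rho_{u,w}|\lesssim|\beta|$. Since $H^a$ is an algebra,
\[
\|\Pi_L(g_2\xi_j^I)\|_a\lesssim\|\partial_u\rho_{u,w}\|_a\|\xi_j^I\|_a+L^a\|\beta\|\|\xi_j^I\|_\infty\prec K^{2a+p/2}n^{-1/2}+L^a\bar r_n^{1/2}.
\]
Taking $\tilde\xi^I$ as the noise gives $\prec\bar r_n$, by \eqref{eq:rates} and \eqref{eq:cross}.\qedhere
\end{enumerate}
\end{proof}

\section{Proofs of main results}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $I$ be the evaluation fold, and let $\phi$ be one of the functions in \eqref{eq:jack}. It is independent of $I$, and $\|\phi-\varphi\|_\infty\prec\epsilon_n$. Given $\phi$, the functions $(\one_{\{Y-\phi(Z)\le u\}}-\one_{\{U\le u\}})\iota_w(W)$ form a VC-type class with universal constants and envelope one. Their second moments are $\lesssim\|\phi-\varphi\|_\infty$.

For such a class with second moments at most $\sigma^2$, the expected supremum of the empirical process is $\lesssim\sigma\sqrt{\log(C/\sigma)}+n^{-1/2}\log(C/\sigma)$ (Chernozhukov, Chetverikov, and Kato, 2014, Corollary 5.1). We take $\sigma=\epsilon_n$. We also have $\sup_u|\Pn_I\one_{\{Y-\phi(Z)\le u\}}-F_U(u)|\prec\epsilon_n$ and $\sup_w|\Pn_I\iota_w|\prec n^{-1/2}$. Since
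\[
\hat D_\phi=\Pn_I[\one_{\{Y-\phi(Z)\le u\}}\iota_w]-\Pn_I[\one_{\{Y-\phi(Z)\le u\}}]\,\Pn_I[\iota_w],
\]
it follows that, uniformly in $(u,w)$,
\[
\hat D_\phi-D_\phi-(\Pn_I-P)\big[(\one_{\{U\le u\}}-F_U(u))\iota_w(W)\big]\prec n^{-1/2}\epsilon_n .
\]
Sum this with the weights $\lambda_{\cJ,l}$, which add to one, and apply Theorem~\ref{thm:bias}. Over the cyclic relabelings, each fold serves once as $I$ and once as $I^*$. Averaging gives the first claim.

For the second claim, the indicator part of $h^{(n)}$ is a bounded VC-type class. It remains to treat the linear map $\mathbb Z_n(\ell)=n^{-1/2}\sum_iU_i\nu_n[\ell](W_i)$, which satisfies $\E\mathbb Z_n(\ell)^2\lesssim\|\ell\|_a^2$. Let $\Lambda_j=\Pi_{2^{j+1}}-\Pi_{2^j}$, so that $\|\Lambda_j\rho_{u,w}\|_a\lesssim2^{-j\eta}$. Take the grid of Lemma~\ref{lem:net} with $\tau=2^{-j(a+p/2+\eta)}$.

By Lemma~\ref{lem:max}, applied fold by fold, the expected maximum of $|\mathbb Z_n(\Lambda_j\rho_{u,w})|$ over the grid is $\lesssim j2^{-j\eta}$. The discretization error is at most $\tau\{\sum_k\mathbb Z_n(e_k)^2\}^{1/2}$, where $(e_k)$ is an orthonormal basis of $V_{2^{j+1}}$. Its mean is $\lesssim\tau2^{j(a+p/2)}=2^{-j\eta}$. Hence
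\begin{equation}\label{eq:tail}
\E\sup_{u,w}|\mathbb Z_n((I-\Pi_{2^J})\rho_{u,w})|\lesssim\sum_{j\ge J}j2^{-j\eta}.
\end{equation}
For fixed $J$, the rest of $\rho_{u,w}$ lies in a bounded subset of a finite-dimensional space. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:donsker}]
The remainder in Theorem~\ref{thm:main} is now $o_P(1)$ uniformly over $\cP$. The variance of $h^{(n)}_{u,w}$ is bounded. Its third absolute moment is $\lesssim1+\|\nu_n[\rho_{u,w}]\|_\infty=o(\sqrt n)$. Lyapunov's theorem gives uniform normality.

Fix $P$ and $(u,w)$, and write $\nu=\nu_{u,w}$ and $\nu_n=\nu_n[\rho_{u,w}]$. Let $R_n$ be the orthogonal projection on $\Pi'TV_L$, a space that contains $\nu_n$. For $\phi\in V_L$, \eqref{eq:leak} gives
\[
\langle\nu_n-R_n\nu,\Pi'T\phi\rangle=\langle\nu,(I-\Pi')T\phi\rangle=o(1)\|\Pi'T\phi\|.
\]
So $\|\nu_n-R_n\nu\|\to0$. Also $R_n\nu\to\nu$, since $\nu$ lies in the closure of the range of $T$ and $\bigcup_LV_L$ is dense. Therefore $\E(h^{(n)}_{u,w}-h_{u,w})^2\to0$. Both functions have mean $D(u,w)$, so \eqref{eq:bf} follows, and with it the convergence of the marginals.

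By \eqref{eq:tail}, the process $\mathbb Z_n(\rho_{u,w})$ is approximated uniformly by finite-dimensional tight processes. It is therefore asymptotically tight, and weak convergence follows (van der Vaart and Wellner, 1996, Theorems 1.5.4 and 1.5.6).

If $\{h_{u,w}\}$ is Donsker, the remainder in \eqref{eq:bf} is asymptotically tight with degenerate marginals, so it vanishes uniformly. Conversely, if it vanishes uniformly, then the empirical process indexed by this class converges to $\mathbb H$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:crit}]
The chosen half is an i.i.d.\ sample, and Assumption~\ref{as:tune} fixes the resolutions only up to constants. So both theorems apply to $\hat D^*$. It follows that $\mathbb G_n^*=\sqrt n(\hat D^*-\hat D)$ is asymptotically tight, and that at each $(u,w)$
\[
\mathbb G_n^*=n^{-1/2}\sum_{i\le n/2}\omega_i\{h_{u,w}(U_{2i-1},W_{2i-1})-h_{u,w}(U_{2i},W_{2i})\}+o_P(1),
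\]
where the $\omega_i$ are the coin signs. By the conditional multiplier central limit theorem, its conditional marginals converge to those of $\mathbb H$. Approximating the supremum on finite partitions shows that the conditional law of $\|\mathbb G_n^*\|_\infty$ converges in probability to that of $\|\mathbb H\|_\infty$.

Under $H_0$ the process $\mathbb H$ is not degenerate, because a two-valued function of $U$ cannot be proportional to $U$. So the distribution function of $\|\mathbb H\|_\infty$ is continuous and strictly increasing on $[0,\infty)$ (Davydov, Lifshits, and Smorodina, 1998, Theorem 11.1). This gives the level. By Theorem~\ref{thm:main}, both $\sqrt n\|\hat D-D\|_\infty$ and $\hat c_\alpha$ are bounded in probability uniformly over $\cP$. This gives the power.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower} and Corollary~\ref{cor:iff}]
We use Lemma~\ref{lem:priors} below. Part (ii) follows by taking $t$ small, since the two error probabilities sum to at least one minus the total variation distance. If $\varrho<1/2$, a uniformly normal estimator would give a consistent test between the two priors, which is impossible.

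For (i), use case II with $\bar b=p/4$, or case I with $\bar s=a+p/4$. In both cases $\varrho=1/2$. Suppose that $\check D$ is uniformly normal, and let $X=\tanh(\sqrt n\check D(u_0,w_0))$. Under the first mixture, $\E X\to0$. Under the second, with $\mathcal N$ standard normal and $\bar\sigma=\sup\sigma_{n,P}$,
\[
\liminf\E X\ge\inf_{\sigma\le\bar\sigma}\E\tanh(ct+\sigma\mathcal N)\ge c't,
\]
where $c'>0$ does not depend on $t\le1$. But the two expectations differ by at most $2Ct^2$. This is a contradiction for small $t$. The corollary combines (i) with Theorem~\ref{thm:donsker}.
\end{proof}

\section{Least favorable distributions}\label{app:lower}
\begin{lemma}\label{lem:priors}
Let $\bar C$ be large enough, and consider one of the following cases:
\begin{enumerate}
\item[I.] $s\vee(a+\eta)\le\bar s\le a+p/4$ and $\varrho=4\bar s/(4\bar s+4a+p)$;
\item[II.] $\bar b\ge b$, $\bar b>\eta$, and $\varrho=4\bar b/(4\bar b+p)$;
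\item[III.] $q>p$, $\bar s\ge s$, and $a+\eta<\bar s<q/2-2\eta$, with a suitable $\varrho<1/2$.
\end{enumerate}
There are $(u_0,w_0)$ and $c,C>0$ such that, for every small $t>0$ and all large $n$, two priors on $\cP$ have the following properties. Under the first, $U\si W$. Under the second, $D(u_0,w_0)\ge ctn^{-\varrho}$. The two mixture laws of the sample are within $Ct^{1/\varrho}$ in total variation.
\end{lemma}

\begin{proof}
\emph{The design.} The periodized Bessel kernel is an even probability density on the torus $\mathbb T^p$, with Fourier coefficients $(1+4\pi^2|j|^2)^{-a/2}$. Let $k$ be its average with the uniform density. Convolution with $k$ is an isomorphism from $H^v(\mathbb T^p)$ onto $H^{v+a}(\mathbb T^p)$ for every $v$. Put $f^0(z,w)=k(w^{(1)}-z/2)$, where $w^{(1)}$ collects the first $p$ coordinates of $w$. Then $f^0\ge1/2$, $f_Z=1$, and $1/2\le f_W\le2^p$.

The corresponding operator $T_0$ convolves $k$ with the function that equals $2^p\phi(2\,\cdot)$ on $[0,1/2]^p$ and zero elsewhere. The $H^{-a}(\mathbb T^p)$ norm of that function is equivalent to $\|\phi\|_{-a}$, because restriction maps $H^a(\mathbb T^p)$ onto $H^a([0,1/2]^p)$. So Assumption~\ref{as:op} holds. Since $\eta<1/2$, the periodic and nonperiodic $H^\eta$ norms are equivalent. Hence $\sup_w\|\iota_w\|_\eta\lesssim1$, and $T=T_0$ satisfies
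\begin{equation}\label{eq:adj}
\|T^*\nu\|_{a+\eta}\lesssim\|\nu\|_\eta .
\end{equation}
As $Z$ and $W$ are dependent, the continuous mean-zero function $T_0^*\iota_{w_0}$ is nonzero for some $w_0$. It then exceeds a positive constant on some interior cube $\mathcal B$. We use this $w_0$ in cases I and II, and $u_0=-1$ in all cases.

\emph{A family of densities.} Let $f_0$ be the logistic density. Its derivatives are bounded by multiples of $f_0$, and $f_0'(-1)>0$ and $f_0''(-1)\ne0$. Take a design density $f\ge1/4$ with $f_Z=1$ that satisfies Assumption~\ref{as:op} and \eqref{eq:adj}. Take uniformly small functions $\Delta(z)$ and $\vartheta(z)$ with $\int\vartheta=0$, and a fixed bounded function $\pi(w)$. With $g(w)=\E[\Delta(Z)|W=w]$, consider the joint density
\begin{equation}\label{eq:family}
f(z,w)\{f_0(y)-g(w)f_0'(y)\}+\vartheta(z)\pi(w)f_0''(y).
\end{equation}
Here $\E[Y|Z,W]=g(W)$. So $\varphi=\Delta$, $\E[U|Z=.]=T^*g-\Delta$, and
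\[
\rho_{u,w}=f_0(u+\Delta)\,T^*\iota_w-f_0'(u+\Delta)\,T^*(g\iota_w)+f_0''(u+\Delta)\,\vartheta\,\langle\pi,\iota_w\rangle .
\]
By the algebra and composition properties, this law belongs to $\cP$ if $\|\Delta\|_{\bar s}$, $\|\vartheta\|_{a+\eta}$, $\|g\|_\eta$, and $\|T^*g\|_\kappa$ are bounded. If $\Delta=0$, then $U\si W$. In general, expand in $\Delta$. The linear terms from the first part of \eqref{eq:family} cancel by the definition of $g$, and we get
\begin{multline}\label{eq:Dexp}
D(u,w)=\tfrac12f_0'(u)\E[\{\Delta^2(Z)-2g^2(W)\}\iota_w(W)]+f_0''(u)\langle\vartheta,\Delta\rangle\langle\pi,\iota_w\rangle\\
+O\big(\|\Delta\|_\infty^3+\|\vartheta\|_\infty\|\Delta\|_\infty^2\big).
\end{multline}
Below, $\omega=(\omega_j)$ and $\omega'$ are independent vectors of independent uniform signs, unless stated otherwise. We use $\int(f_0')^2/f_0=1/3$.

\emph{Case I.} Take $f=f^0$, $\vartheta=0$, and $\tau=N^{-\bar s}$. The first prior is the point mass at $\Delta=0$. Under the second, $\Delta=\tau N^{-p/2}\sum_j\omega_je_j$, where the sum runs over the $\sim N^p$ wavelets of level $N$ supported in $\mathcal B$. Then $\|\Delta\|_v\sim\tau N^v$ and $\|\Delta\|_\infty\lesssim\tau$. The function $g_\omega=T_0\Delta/f_W$ is bounded in $H^a(\mathbb T^p)$. So $T_0^*g_\omega$ is bounded in $H^{2a}$, and $2a>\kappa$. All these laws therefore lie in $\cP$. Since $\|g_\omega\|\lesssim\tau N^{-a}$, \eqref{eq:Dexp} gives $D(u_0,w_0)\gtrsim\tau^2$.

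Write $n\E[g_\omega(W)g_{\omega'}(W)]/3=\omega^\top\Gamma\omega'$. By Assumption~\ref{as:op}, $\|\Gamma\|_{\rm op}\lesssim n\tau^2N^{-p-2a}$, so the Frobenius norm satisfies $\|\Gamma\|_F\lesssim n\tau^2N^{-2a-p/2}=n\tau^{2/\varrho}$. Replacing signs by Gaussian variables increases the exponential moment. When $\|\Gamma\|_F$ is small, the chi-square divergence of the mixtures therefore satisfies
\[
1+\chi^2=\E(1+\omega^\top\Gamma\omega'/n)^n\le\E e^{\omega^\top\Gamma\omega'}\le\det(I-\Gamma^2)^{-1/2}\le e^{\|\Gamma\|_F^2}.
\]
It remains to choose $N$ so that $\tau^2\sim tn^{-\varrho}$.

\emph{Case II.} Use the design $f^0$ and $\tau=N^{-\bar b}$. Let $\chi\ne0$ be smooth and supported in $\mathcal B$. Let $\psi$ be smooth and compactly supported, with $\sum_{j\in\mathbf Z^p}\psi^2(x-j)=1$. Under the first prior, $U$ is standard normal and independent of $(Z,W)$, and
\[
\varphi(z)=\tau\chi(z)\sum_jX_j\psi(Nz-j),
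\]
with independent standard normal $X_j$. Only $O(N^p)$ terms matter. We have $\|\varphi\|_{\bar b}^2\lesssim N^{-p}\sum_jX_j^2$, and the H\"older norm of $\varphi$ is $\lesssim\tau N^\eta\max_j|X_j|$. Also $\E[U|Z]=0$. So the law lies in $\cP$ with probability tending to one. Conditioning the prior on this event changes total variation by $o(1)$.

The second prior is the point mass at $Y=(1+\tau^2\chi^2(Z))^{1/2}\varepsilon$, with $\varepsilon$ standard normal and independent of $(Z,W)$. This law lies in $\cP$, has $\varphi=0$, and satisfies $D(u_0,w_0)\gtrsim\tau^2$.

Given the design points, the outcome vector is $N(0,I+\Sigma)$ under the first mixture and $N(0,I+\mathrm{diag}\,\Sigma)$ under the second. Here $|\Sigma_{ij}|\lesssim\tau^2\one_{\{|Z_i-Z_j|\le C/N\}}$. The eigenvalues $x$ of the first covariance relative to the second are at least $1/2$, where $x-1-\log x\le(x-1)^2$. So the Kullback--Leibler divergence is at most $\E\|\Sigma-\mathrm{diag}\,\Sigma\|_F^2\lesssim n^2\tau^4N^{-p}=(n\tau^{2/\varrho})^2$. Apply Pinsker's inequality and choose $\tau^2\sim tn^{-\varrho}$.

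\emph{Case III.} We hide the instrument for one direction. Let $e$ be the sum of the wavelets in case I, normalized so that $\|e\|=1$. Then $\|e\|_\infty\lesssim1$ and $\int e=0$, and $\|T_0e\|_\infty\to0$ by Sobolev embedding. Let $\psi\ne0$ be smooth, supported in $(0,1)^q$, and such that $\int\psi\,\dx w_q=0$. Put $v(w)=\sum_j\omega_j\psi(Nw-j)$, summing over the cubes of side $1/N$ in $\{w_q>1/2\}$. Define
\[
f(z,w)=f^0(z,w)-e(z)(T_0e)(w)+N^{-a}e(z)v(w).
\]
This density has the marginals of $f^0$ and exceeds $1/4$ for large $N$. Its operator agrees with $T_0$ on the orthogonal complement of $e$, and $Te=N^{-a}v$. The function $v$ is orthogonal to the range of $T_0$, with $\|v\|\sim1$ and $\|v\|_a\lesssim N^a$. Since $e$ lies in a single wavelet level, Assumption~\ref{as:op} holds. Moreover,
\[
T^*\nu=T_0^*\nu-\langle T_0^*\nu,e\rangle e+N^{-a}\langle v,\nu\rangle e .
\]
As $v$ has mean zero on each cube, $|\langle v,\nu\rangle|\lesssim N^{-\eta}\|\nu\|_\eta$. So \eqref{eq:adj} holds too.

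Take $w_0=(1,\dots,1,1/4)$ and $\vartheta=N^{-a-\eta}e$. Let $\pi$ be supported in $\{w_q<1/2\}$, with $f_0''(-1)\langle\pi,\iota_{w_0}\rangle>0$. Both priors draw $\omega$ and use \eqref{eq:family}. The first has $\Delta=0$. The second has $\Delta=\tau e$ with $\tau=N^{-\bar s}$, so that $g=\tau N^{-a}v/f_W$. Then $\|g\|_\eta\lesssim1$, and $T^*g$ is a multiple of $e$ of size $O(\tau N^{-2a})$. Both priors thus live on $\cP$. Since $\bar s>a+\eta$, \eqref{eq:Dexp} gives $D(u_0,w_0)\gtrsim N^{-\bar s-a-\eta}$ under the second.

The design points have the same law under both mixtures. Given them, the signs are independent, with some conditional means $\bar\omega_j$. Let $n_j$ be the number of $W_i$ in cube $j$. Given the $W_i$, the mean of $\bar\omega_j^2$ is at most the squared Hellinger distance between the laws of the corresponding $Z_i$ under $\omega_j=1$ and $\omega_j=-1$. This is $\lesssim n_jN^{-2a}$.

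On $\{w_q<1/2\}$, the conditional law of $Y$ depends neither on $\omega$ nor on the prior. On $\{w_q>1/2\}$, its density is $f_0$ under the first prior and $f_0-gf_0'$ under the second. Let $t_j\lesssim\tau^2N^{-2a}n_j$ be the sum of $g^2(W_i)/3$ over cube $j$. Let $\omega$ and $\omega'$ now be independent draws from the conditional law of the signs. The conditional chi-square divergence satisfies
\[
1+\chi^2\le\prod_j\E e^{t_j\omega_j\omega_j'}=\prod_j(\cosh t_j+\bar\omega_j^2\sinh t_j)\le\exp\sum_j(t_j^2/2+\bar\omega_j^2t_j).
\]
The exponent has mean $\lesssim\tau^2N^{-4a}\sum_j\E n_j^2\lesssim N^{-2\bar s-4a}(n^2N^{-q}+n)$. Choose $N\sim n^{1/\gamma}$ with
\[
2(\bar s+a+\eta)<\gamma<(\bar s+2a+q/2)\wedge(2\bar s+4a).
\]
This is possible because $\bar s+2\eta<q/2$ and $\eta<a$. Then the total variation distance tends to zero, and $\varrho=(\bar s+a+\eta)/\gamma<1/2$.
\end{proof}

\section*{References}
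{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Akritas, M. G., and I. Van Keilegom (2001): ``Non-parametric estimation of the residual distribution,'' \emph{Scandinavian Journal of Statistics}, 28, 549--567.

Babii, A., and J.-P. Florens (2017): ``Are unobservables separable?'' arXiv:1705.01654. Numbering refers to the revised arXiv text.

Beyhum, J., J.-P. Florens, E. Lapenta, and I. Van Keilegom (2022): ``Testing for homogeneous treatment effects in linear and nonparametric instrumental variable models,'' arXiv:2208.05344.

Bickel, P. J., and Y. Ritov (1988): ``Estimating integrated squared density derivatives: sharp best order of convergence estimates,'' \emph{Sankhy\=a A}, 50, 381--393.

Breunig, C., and X. Chen (2022): ``Simple adaptive estimation of quadratic functionals in nonparametric IV models,'' arXiv:2101.12282.

Chen, X., and T. M. Christensen (2018): ``Optimal sup-norm rates and uniform inference on nonlinear functionals of nonparametric IV regression,'' \emph{Quantitative Economics}, 9, 39--84.

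Chen, X., and M. Reiss (2011): ``On rate optimality for ill-posed inverse problems in econometrics,'' \emph{Econometric Theory}, 27, 497--521.

Chernozhukov, V., D. Chetverikov, and K. Kato (2014): ``Gaussian approximation of suprema of empirical processes,'' \emph{Annals of Statistics}, 42, 1564--1597.

Chernozhukov, V., D. Chetverikov, and K. Kato (2015): ``Comparison and anti-concentration bounds for maxima of Gaussian random vectors,'' \emph{Probability Theory and Related Fields}, 162, 47--70.

Cohen, A., I. Daubechies, and P. Vial (1993): ``Wavelets on the interval and fast wavelet transforms,'' \emph{Applied and Computational Harmonic Analysis}, 1, 54--81.

Davydov, Y. A., M. A. Lifshits, and N. V. Smorodina (1998): \emph{Local Properties of Distributions of Stochastic Functionals}. American Mathematical Society.

Jiao, J., and Y. Han (2020): ``Bias correction with jackknife, bootstrap, and Taylor series,'' \emph{IEEE Transactions on Information Theory}, 66, 4392--4418.

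Koltchinskii, V., and M. Li (2023): ``Functional estimation in high-dimensional and infinite-dimensional models,'' arXiv:2310.16129.

Newey, W. K., and J. M. Robins (2018): ``Cross-fitting and fast remainder rates for semiparametric estimation,'' arXiv:1801.09138.

Robins, J., L. Li, E. Tchetgen, and A. van der Vaart (2008): ``Higher order influence functions and minimax estimation of nonlinear functionals,'' \emph{IMS Collections}, 2, 335--421.

Runst, T., and W. Sickel (1996): \emph{Sobolev Spaces of Fractional Order, Nemytskij Operators, and Nonlinear Partial Differential Equations}. De Gruyter.

Severini, T. A., and G. Tripathi (2012): ``Efficiency bounds for estimating linear functionals of nonparametric regression models with endogenous regressors,'' \emph{Journal of Econometrics}, 170, 491--498.

Shen, Y., C. Gao, D. Witten, and F. Han (2020): ``Optimal estimation of variance in nonparametric regression with random design,'' \emph{Annals of Statistics}, 48, 3589--3618.

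Tropp, J. A. (2012): ``User-friendly tail bounds for sums of random matrices,'' \emph{Foundations of Computational Mathematics}, 12, 389--434.

van der Vaart, A. W., and J. A. Wellner (1996): \emph{Weak Convergence and Empirical Processes}. Springer.

Wang, L., L. D. Brown, T. T. Cai, and M. Levine (2008): ``Effect of mean on variance function estimation in nonparametric regression,'' \emph{Annals of Statistics}, 36, 646--664.

Wu, C. F. J. (1990): ``On the asymptotic properties of the jackknife histogram,'' \emph{Annals of Statistics}, 18, 1438--1452.
\par}
\end{document}
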